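# A Reconstruction Theorem for Noncommutative Principal Bundles with Compact Structure Group

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Why a Noncommutative Reconstruction Theorem?

By a theorem of Gleason [Gl50], a free action of a compact Lie group on a compact space is locally a product. Wagner [Wa11] made local triviality the basis of a theory of noncommutative principal (NCP) bundles. One localizes over the invariant central elements and asks for invertible elements in the isotypic components. His *Reconstruction Theorem* ([Wa11], Section 9.1) shows that this recovers the classical principal bundles if the group is a compact *abelian* Lie group and the algebra is the *commutative* algebra $C^\infty(P)$ of a compact manifold.

For noncommutative algebras the definition does not provide a local model. Even a "trivial" NCP bundle can have infinitely many non-isomorphic fibres, as the $C^*$-algebra of the Heisenberg group shows. Non-abelian structure groups and a Čech-type classification are posed as open problems in [Wa11], Sections 11.1 and 11.2.

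The closest earlier results are the following.

- Torus bundles with central base were classified by Echterhoff, Nest and Oyono-Oyono [ENOO09]. Hannabuss and Mathai [HM09] described them by parametrized Rieffel deformation.
- For finite groups, the relevant rigidity of tensor functors is Ocneanu rigidity [ENO05].
- For arbitrary compact groups, Schwieger and Wagner [SW17a], [SW17b] classified cleft and free actions by factor systems. This translates the local problem into a nonlinear cocycle equation, but does not solve that equation.

### 1.2 Aim of this Paper

**Main Problem:** *Reconstruct an NCP bundle near a point from its fibre at that point and from classical geometric data.*

We treat all compact Lie groups, and both the total algebra and the base may be noncommutative. The classical data are bivectors. If the center of a $G$-algebra $D$ is $C(Y)$, let $\mathfrak c(D)$ be the cone of equivariant continuous maps $r:Y\to\Lambda^2\mathfrak g$ such that each $r(y)$ lies in $\Lambda^2$ of an abelian subalgebra. Each such $r$ defines a deformation $D_r$, with product $\operatorname{mult}\circ\, e^{ir}$.

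**Theorem A (Reconstruction Theorem).** *Let $G$ be a compact Lie group and $(A,G,\alpha)$ a dynamical system over a compact space $X$. Suppose that the fibre $D=A_{x_0}$ is free (as it is for an NCP bundle) and that $D^G$ has finite-dimensional center. Then the following statements are equivalent:*

(a) *$A$ is linearly trivial near $x_0$, i.e., the base $A^G$ and the bimodule associated to one faithful representation are locally constant (Definition 2.5).*

(b) *There are a closed neighbourhood $U$ of $x_0$ and a continuous map $r:U\to\mathfrak c(D)$ with $r(x_0)=0$ such that $A_U\cong C(U,D)_r$.*

*Statement (a) is automatic if $A^G=C(X)$ or, more generally, if $A^G$ is a locally trivial bundle of finite-dimensional algebras.*

The cone $\mathfrak c(D)$ lies in a finite-dimensional space and is cut out by quadrics. The assumption on the center cannot be dropped (Example 6.2).

Our second result is global. If $A^G=C(X)$, let $\delta(A)$ be the supremum over $x$ of $\|u_1u_2-u_2u_1\|$, where $u$ is a unitary eigenmatrix of $A_x$ for a fixed faithful representation.

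**Theorem B (Reconstruction of the classical bundle).** *For each compact Lie group $G$ there is $\varepsilon\in(0,\pi/2)$ such that, for every compact $X$, the assignment $(P,r)\mapsto C(P)_r$ is a bijection between the isomorphism classes of*

- *pairs of a principal $G$-bundle $P\to X$ and an $r\in\mathfrak c(C(P))$ with $\|r\|<\varepsilon$, and*
- *NCP $G$-bundles over $X$ with $A^G=C(X)$ and $\delta(A)<2\sin\varepsilon$.*

Wagner's theorem corresponds to the case where $G$ is abelian and $\delta(A)=0$.

### 1.3 Preliminaries and Notation

Throughout, $G$ is a compact Lie group, possibly disconnected, and $\mathcal O(G)$ is its algebra of representative functions. We fix a faithful representation $\pi:G\to \mathrm O(d)$ and put $V=\mathbb C^d$ and $V^n=V^{\otimes n}$. Every irreducible representation occurs in some $V^n$. Subscripts on matrices denote tensor legs.

Our proofs use positivity. We therefore work with unital $C^*$-dynamical systems rather than the locally convex systems of [Wa11]; for smoothness see Remark 5.2. We write $\mathbb E:A\to A^G$ for averaging and $A_{\rm fin}$ for the $G$-finite elements. A *system over* a compact Hausdorff space $X$ contains $C(X)$ as a unital subalgebra of invariant central elements. Its localization to a closed set $U$ is $A_U=A/C_0(X\setminus U)A$. Isomorphisms are $G$-equivariant and $C(X)$-linear.

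An *eigenmatrix* for a unitary representation $(\varpi,W)$ is an element $u\in A\otimes\operatorname{Hom}(W,\mathbb C^N)$ with $\alpha_g(u)=u\varpi(g)$. A system is a *trivial NCP bundle* ("cleft" in [SW17a]) if every representation has a square unitary eigenmatrix. It is an *NCP bundle over $X$* if each point has a closed neighbourhood $U$ such that $A_U$ is a trivial NCP bundle. For tori this is the $C^*$-form of Wagner's definition. For disconnected abelian groups he imposes an additional condition, which we do not need.

We regard $\Lambda^2\mathfrak g$ as a subspace of $\mathfrak g\otimes\mathfrak g$. The *support* of $\rho\in\Lambda^2\mathfrak g$ is the smallest subspace $\mathfrak a$ with $\rho\in\Lambda^2\mathfrak a$. We call $\rho$ *abelian* if $[\mathfrak a,\mathfrak a]=0$, and then write $S(\rho)$ for the torus $\overline{\exp\mathfrak a}$. The operators $\rho_{ab}$ on $V^n$ are self-adjoint, and we put
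$$\|\rho\|=\|\rho_{12}\|,\qquad F_n(\rho)=\exp\Big(i\sum_{a<b}\rho_{ab}\Big).$$

### 1.4 Outline

Section 2 constructs the local models. Section 3 encodes the possible neighbours of a fibre as points of a real algebraic set. Section 4 determines the formal arcs in this set, and Section 5 deduces Theorems A and B. Section 6 discusses consequences and limitations.

Several tools are borrowed. The deformations are Rieffel's [Ri93]. The complex of Section 4 is the Davydov–Yetter complex (cf. [ENO05]). Its description by the Miyashita–Ulbrich action follows Hopf–Galois theory (cf. [St95], [NY14]). The link between formal twists and the classical Yang–Baxter equation is due to Drinfeld [Dr83], and Gelaki [Ge26] applies it to algebraic families through the trivial cocycle. Comparing deformation problems along a quasi-isomorphism is the method of [GM88].

## 2 Frames and Local Models

In this section we show that a free system is determined by the products of one eigenmatrix, and we compute these products in the deformed algebras.

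**Definition 2.1 (Frames).** A *frame* of $A$ is an eigenmatrix $u$ for $\pi$ with $u^*u=1$. We call $A$ *free* if it has a frame (cf. [SW17b]). We put $u^{(n)}=u_1\cdots u_n$, which is an isometric eigenmatrix for $V^n$, and
$$\gamma_u:A^G\to M_N(A^G),\qquad b\mapsto ubu^*.$$
The matrix $u^{(n)}bu^{(n)*}$ is obtained by applying $\gamma_u$ entrywise $n$ times.

**Lemma 2.2 (Uniqueness).** *Let $A$ and $A'$ have the same fixed point algebra $B$. Let $u,u'$ be frames with $\gamma_u=\gamma_{u'}$ and $u^{(n)}\xi=u'^{(n)}\xi$ for all $n$ and all $\xi\in(V^n)^G$. Then there is a unique isomorphism $A\to A'$ which is the identity on $B$ and maps $u$ to $u'$.*

**Proof.** Every eigenmatrix $a$ for $V^n$ equals $(au^{(n)*})u^{(n)}$, and the first factor has entries in $B$. Hence $A_{\rm fin}$ is the left $B$-span of the entries of the $u^{(n)}$. The given data determine all operations on these spanning elements:

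- The product is determined by $ub=\gamma_u(b)u$.
- Since $\pi$ is real, the entrywise adjoint $\bar u$ is an eigenmatrix, so $\bar u=(\bar uu^*)u$. The entries of $\bar uu^*$ are adjoints of entries of $u^{(2)}\xi_0$, where $\xi_0=\sum e_j\otimes e_j$. This determines the involution.
- $\mathbb E(u^{(n)})$ is $u^{(n)}$ times the projection onto $(V^n)^G$.

Thus $\mathbb E(a^*a)$ is given by the same expression in both algebras. As $\mathbb E$ is faithful, we obtain an equivariant $*$-isomorphism $A_{\rm fin}\to A'_{\rm fin}$. It is isometric because $\|a\|=\lim_n\|\mathbb E((a^*a)^n)\|^{1/2n}$. ∎

**Construction 2.3 (Deformation by a bivector field).** Let $A$ be free with center $C(Y)$, where $(\alpha_gz)(y)=z(y.g)$. Let $\mathfrak p(A)$ be the space of continuous maps $r:Y\to\Lambda^2\mathfrak g$ with $r(y.g)=\operatorname{Ad}(g)^{-1}r(y)$, with the supremum norm. Let $\mathfrak c(A)$ consist of those with abelian values.

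Fix $r\in\mathfrak c(A)$. If $a,a'$ lie in a finite-dimensional invariant subspace $E\subseteq A$, the derived action gives an element $e^{ir}(a\otimes a')\in C(Y)\otimes E\otimes E$. We define $a*a'$ by multiplying the three factors. This product on $A_{\rm fin}$ is $G$-equivariant.

For abelian $\rho$, let $C(G)_\rho$ be the Rieffel deformation of $C(G)$ along left translation by $S(\rho)$ [Ri93]. The product of functions of weights $\lambda,\mu$ is multiplied by $e^{i\rho(\lambda,\mu)}$, where $\rho(\lambda,\mu)$ is the corresponding eigenvalue of $\rho$. The involution and the right translations are unchanged. Since $\rho(\lambda,\lambda)=0$, the matrices of unitary representations remain unitary.

The maps
$$j_y:A_{\rm fin}\to C(G)_{r(y)}\otimes_{\min}A_y,\qquad j_y(a)(g)=\alpha_g(a)_y,$$
carry $*$ to the product of the target and jointly separate points. So $*$ is associative, and $\sup_y\|j_y(a)\|$ is a $G$-invariant $C^*$-norm. It is finite because $\alpha_g(a)=\sum f_l(g)a_l$ with entries $f_l$ of unitary representations.

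The completion is a dynamical system $A_r$ with fixed point algebra $A^G$. The construction commutes with localization.

**Lemma 2.4.** *Products with elements of $A^G$ are the same in $A$ and $A_r$. If $u,u'$ are eigenmatrices for the same representation, then $u*u'^*=uu'^*$. If $u^*u=1$, then $u^**u=1$. For a frame $u$,*
$$u_1*\cdots*u_n=u^{(n)}F_n(r).$$

**Proof.** The first assertion is clear. For the next two, evaluate at $y$ and choose a basis of $S(r(y))$-weight vectors. Column $j$ of $u$ has weight $\lambda_j$, and row $j$ of $u'^*$ has weight $-\lambda_j$. Every phase in $u*u'^*$ therefore equals $1$. The $(j,l)$-entry of $u^**u$ is $e^{-ir(y)(\lambda_j,\lambda_l)}\delta_{jl}=\delta_{jl}$.

For arbitrary eigenmatrices $a,a'$ the definition gives $a_1*a'_2=a_1a'_2e^{ir_{12}}$. The last formula follows by induction, since the $r_{ab}$ commute and have central entries. ∎

In particular, a frame $u$ of $A$ is a frame of $A_r$ with the same $\gamma_u$. Moreover, $A_r$ is a trivial NCP bundle whenever $A$ is.

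**Definition 2.5 (Linear triviality).** Let $D=A_{x_0}$. We call $A$ *linearly trivial near $x_0$* if there are

- a closed neighbourhood $U$ of $x_0$,
- an identification $A_U^G=C(U,D^G)$ over $U$ which is the identity at $x_0$, and
- a frame $u$ of $A_U$ such that $\gamma_u$ maps constant functions to constant functions.

The map $\gamma_u$ describes the bimodule of one-row eigenmatrices for $\pi$, i.e., the associated noncommutative vector bundle. No condition is imposed on products of its sections.

**Lemma 2.6.** *If $D=A_{x_0}$ is free and $A^G$ is a locally trivial bundle of finite-dimensional algebras, then $A$ is linearly trivial near $x_0$.*

**Proof.** Lift a frame of $D$ to a matrix $\tilde u$ over $A$ and put $u=\int\alpha_g(\tilde u)\pi(g)^{-1}dg$. The fibre norms are upper semicontinuous, so $u^*u$ is invertible over a neighbourhood of $x_0$. There we replace $u$ by the frame $u(u^*u)^{-1/2}$.

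Now $\gamma_u$ is a continuous family of $*$-homomorphisms $\gamma_x:D^G\to M_N(D^G)$. Unitary conjugacy classes of such homomorphisms are open, and the orbit maps have local sections. Hence $v_x\gamma_x(\cdot)v_x^*=\gamma_{x_0}$ near $x_0$ for a continuous family of unitaries $v_x$. The frame $vu$ has the required property. ∎

## 3 The Space of Neighbouring Fibres

In this section and the next, $D$ is a system with a frame $w$ such that $B=D^G$ has finite-dimensional center. We encode the other systems with the same linear data as tensor functors.

Let $R=B'\cap D$, so that $R^G$ is the center of $B$. The spectrum $Y$ of the center of $D$ consists of finitely many orbits. Hence $\mathfrak p=\mathfrak p(D)$ is finite-dimensional. The cone $\mathfrak c=\mathfrak c(D)$ is defined by the quadratic equations $[\iota_\phi r(y),\iota_\psi r(y)]=0$ for $\phi,\psi\in\mathfrak g^*$.

**Lemma 3.1.** *The isotypic components of $R$ are finite-dimensional.*

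**Proof.** Let $W$ be a representation and $\varphi$ a faithful state of $R^G$. For positive $x\in(R\otimes\operatorname{End}W)^G$ we have
$$\|x\|\le\dim W\,\|(\mathrm{id}\otimes\operatorname{Tr})x\|\le C\,\varphi((\mathrm{id}\otimes\operatorname{Tr})x).$$
This bounds the number of mutually orthogonal positive elements of norm one. So the $C^*$-algebra $(R\otimes\operatorname{End}W)^G$ is finite-dimensional. Now take $W=\mathbb C\oplus W'$. ∎

**Construction 3.2 (Two tensor categories).** Put
$$\mathcal T(m,n)=\operatorname{Hom}_G(V^m,V^n)\subseteq\mathcal E(m,n)=(R\otimes\operatorname{Hom}(V^m,V^n))^G.$$
For $x\in\mathcal E(m,n)$, the entries of $w^{(n)}xw^{(m)*}$ lie in $B$ and hence commute with $R$. It follows that $a\mapsto w^{(n)*}aw^{(n)}$ is a unital $*$-homomorphism $R\to R\otimes\operatorname{End}V^n$, and that
$$x\,w^{(m)*}aw^{(m)}=w^{(n)*}aw^{(n)}\,x\qquad(a\in R).\tag{1}$$
We define $1_l\boxtimes x=1\otimes x$ and $x\boxtimes1_l=w^{(l)*}xw^{(l)}$, where $w^{(l)}$ acts in $l$ new legs on the right. Equation (1) is the interchange law. Thus $\mathcal E$ is a strict tensor $*$-category containing $\mathcal T$.

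Let $\mathcal M$ be the set of strict tensor $*$-functors $\Phi:\mathcal T\to\mathcal E$ which are the identity on objects, and let $\Phi_0$ be the inclusion. The unitary group $K$ of $\mathcal E(1,1)$ is a compact Lie group. It acts on $\mathcal M$ by
$$(k.\Phi)(T)=k^{\boxtimes n}\,\Phi(T)\,(k^{\boxtimes m})^*.$$
We write $K_0$ for the stabilizer of $\Phi_0$. For $r\in\mathfrak p$ we put $\Phi_r(T)=F_n(r)\,T\,F_m(r)^*$.

**Proposition 3.3.** *Let $D'$ be a system with fixed point algebra $B$ and a frame $u$ with $\gamma_u=\gamma_w$.*

(a) *The formula $\Phi^u(T)=w^{(n)*}\big[u^{(n)}Tu^{(m)*}\big]w^{(m)}$ defines an element of $\mathcal M$. Here the bracket is computed in $D'$ and has entries in $B$. For $\xi\in(V^n)^G$ we have $u^{(n)}\xi=w^{(n)}\Phi^u(\xi)$.*

(b) *For $k\in K$, the frame $u'=(wkw^*)u$ satisfies $\gamma_{u'}=\gamma_w$ and $\Phi^{u'}=k.\Phi^u$.*

(c) *For $r\in\mathfrak c$, the functor of the frame $w$ of $D_r$ is $\Phi_r$. For $\kappa\in K_0$ there is $r'\in\mathfrak c$ with $\kappa.\Phi_r=\Phi_{r'}$ and $\|r'\|=\|r\|$.*

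**Proof.** (a) We use throughout that $u^{(n)}bu^{(n)*}=w^{(n)}bw^{(n)*}$ for $b\in B$. This shows that $\Phi^u(T)$ commutes with $B$. For $b=1$ it shows that $\Phi^u$ is a $*$-functor and gives the formula for $u^{(n)}\xi$.

Write $[T]$ for the bracket. Then $[1\otimes T]=w_1[T]w_1^*$, whence $\Phi^u(1\otimes T)=1\boxtimes\Phi^u(T)$. With $e=ww^*$ in the last leg, we have
$$[T\otimes1]=u^{(n)}Te\,u^{(m)*}=[T]\,w^{(m)}e\,w^{(m)*},$$
whence $\Phi^u(T\otimes1)=\Phi^u(T)\boxtimes1$.

(b) The matrix $wkw^*$ is a unitary of $eM_N(B)e$ which commutes with $\gamma_w(B)$. So $u'$ is a frame with $\gamma_{u'}=\gamma_w$. Using $ub=\gamma_w(b)u$, we find $u'^{(n)}=c_nu^{(n)}$ with a matrix $c_n$ over $B$ that does not depend on $u$. For $u=w$ we have $u'=wk$ and $u'^{(n)}=w^{(n)}k^{\boxtimes n}$. Hence $c_nw^{(n)}=w^{(n)}k^{\boxtimes n}$, and the claim follows.

(c) The first assertion is Lemma 2.4. By (b) and Lemma 2.2, there is an automorphism $\beta$ of $D$ which fixes $B$ and maps $(w\kappa w^*)w$ to $w$. It is also an isomorphism $D_r\to D_{\beta(r)}$. So $r'=\beta(r)$ works. ∎

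**Lemma 3.4.** *Evaluation at finitely many morphisms $T_1,\dots,T_l$, including the flip $\sigma$ of $V^2$, identifies $\mathcal M$ with a compact real algebraic subset of a finite-dimensional space $\mathcal W$. Every $\Phi(T)$ is a real polynomial in these coordinates.*

**Proof.** The group $G$ is the stabilizer in $\mathrm O(d)$ of its invariant tensors. By the descending chain condition for closed subgroups, finitely many of them suffice. Together with $\sigma$ and $\xi_0$, they generate a tensor $*$-category. By Tannaka–Krein duality [Wo88], such a category consists of all intertwiners of the subgroup of $\mathrm O(d)$ that fixes its generators. So it equals $\mathcal T$.

A tuple of values defines a functor if and only if it satisfies all linear relations between words in the generators and their adjoints. These are polynomial equations. Finally, $\mathcal M$ is bounded because $\|\Phi(T)\|\le\|T\|$. ∎

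## 4 Formal Deformations

We now show that every arc in $\mathcal M$ through $\Phi_0$ agrees to arbitrary order with an arc of local models. The first step is to see that only the center of $D$ contributes.

By (1), the formula
$$a\triangleleft(\pi^{\otimes n})_{jl}=(w^{(n)*}aw^{(n)})_{jl}$$
is well defined and makes $R_{\rm fin}$ a right $\mathcal O(G)$-module. This structure is equivariant for the conjugation action on $\mathcal O(G)$. On $Z=C(Y)_{\rm fin}$ we have $z\triangleleft f=f(1)z$.

**Lemma 4.1 (Splitting off the center).** *There is a $G$-invariant submodule $R^\circ$ with $R_{\rm fin}=Z\oplus R^\circ$ on which the class function $q=1-\frac1d\operatorname{Tr}\pi$ acts bijectively.*

**Proof.** (i) The map $Q(a)=\frac1d(\mathrm{id}\otimes\operatorname{Tr})(w^*aw)$ is unital, completely positive and equivariant, and $q$ acts as $1-Q$. Since $Q$ is a contraction on each finite-dimensional isotypic component,
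$$R_{\rm fin}=\ker(1-Q)\oplus\operatorname{im}(1-Q),$$
and $1-Q$ is bijective on the second summand. Both summands are submodules, since $\mathcal O(G)$ is commutative. It remains to show that $\ker(1-Q)\subseteq Z$.

(ii) Let $z_j$ be the minimal projections of $R^G$. On $R^G$ the map $Q$ is a stochastic matrix, and $z_jQ(z_l)=0$ if and only if $z_lwz_j=0$. In that case $\bar w=(\bar ww^*)w$ gives $z_l\bar wz_j=0$, i.e., $z_jwz_l=0$. So the matrix has symmetric support and therefore a strictly positive stationary distribution. Composing it with $\mathbb E$, we obtain a faithful $Q$-invariant state of $R$.

(iii) Let $Q(a)=a$ and put $x=w^*aw-a\otimes1$. Then
$$\tfrac1d(\mathrm{id}\otimes\operatorname{Tr})(x^*x)=Q(a^*a)-a^*a.$$
The state from (ii) shows that $x=0$. Hence $aw=ww^*aw=wa$. Since $B$ and the entries of $w$ generate $D$, the element $a$ is central. ∎

**Definition 4.2 (The deformation complex).** Let $C^n$ be the $*$-algebra of families $c_{m_1,\dots,m_n}\in\mathcal E(m,m)$, $m=\sum m_j$, which are natural in each index with respect to $\mathcal T$. Let $\Delta_j:C^n\to C^{n+1}$ be given by adding the indices number $j$ and $j+1$. We put
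$$\partial c=1\boxtimes c+\sum_{j=1}^n(-1)^j\Delta_jc+(-1)^{n+1}c\boxtimes1.$$
Passing to matrix entries, $C^n=\operatorname{Hom}_G(\mathcal O(G)^{\otimes n},R_{\rm fin})$. Then $\partial$ is the Hochschild differential for the bimodule structure $f\cdot a\cdot f'=f(1)\,a\triangleleft f'$.

The $*$-subalgebras $\mathcal U^n=(Z\otimes U(\mathfrak g_{\mathbb C})^{\otimes n})^G$ form a subcomplex. On it, $\boxtimes$ is the ordinary tensor product and $\Delta_j$ is the coproduct in leg $j$.

**Proposition 4.3.** *The inclusion $\mathcal U^\bullet\to C^\bullet$ induces an isomorphism in cohomology. In both complexes each class has a unique representative in $(Z\otimes\Lambda^n\mathfrak g_{\mathbb C})^G$.*

**Proof.** The complex $C^\bullet$ splits according to Lemma 4.1. On the $R^\circ$-valued part, put
$$(hc)(f_1,\dots,f_{n-1})=\sum_{j=0}^{n-1}(-1)^jc(f_1,\dots,f_j,q,f_{j+1},\dots,f_{n-1}).$$
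This preserves equivariance, and $(\partial h+h\partial)c=q(1)c-c\triangleleft q=-c\triangleleft q$. A bijective cochain map is thus null-homotopic, so this part is acyclic.

The $Z$-valued part is obtained by applying the exact functor $\operatorname{Hom}_G(\cdot,Z)$ to the bar complex for $\operatorname{Tor}^{\mathcal O(G)}(\mathbb C,\mathbb C)$. Since $\mathcal O(G)$ is a smooth affine algebra, antisymmetrization identifies this Tor with $\Lambda^\bullet\mathfrak g_{\mathbb C}^*$ [HKR62]. This proves the statement for $C^\bullet$.

By Cartier's theorem, the cohomology of $U(\mathfrak g_{\mathbb C})^{\otimes\bullet}$ is $\Lambda^\bullet\mathfrak g_{\mathbb C}$, represented by the antisymmetric tensors ([Ka95], Chapter XVIII). Tensoring with $Z$ and taking invariants gives the statement for $\mathcal U^\bullet$. ∎

A *twist* is a unitary $J=\sum J_mt^m\in1+tC^2[[t]]$ with
$$(J\boxtimes1)\,\Delta_1J=(1\boxtimes J)\,\Delta_2J.\tag{2}$$
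A *gauge* is a unitary $v\in1+tC^1[[t]]$. It acts on twists by $J^v=(v\boxtimes v)^*J\,\Delta_1v$. For skew-adjoint $c$ and $v=\exp(t^mc)$ we have
$$J^v\equiv J-t^m\partial c\pmod{t^{m+1}}.\tag{3}$$

**Proposition 4.4 (Normal form of twists).** *For each twist $J$ and each $\ell$ there are a gauge $v$ and a polynomial map $r:\mathbb R\to\mathfrak c$ with $r(0)=0$ such that $J^v\equiv e^{ir(t)}$ modulo $t^\ell$.*

**Proof.** The proof has four steps.

(i) *Reduction to $\mathcal U^2$.* Suppose that $J_1,\dots,J_{m-1}\in\mathcal U^2$. Then $\partial J_m\in\mathcal U^3$ by (2). Proposition 4.3, in degrees $3$ and $2$, gives $J_m\in\mathcal U^2+\partial c$ for some $c\in C^1$. Unitarity gives $J_m+J_m^*\in\mathcal U^2$, so we may replace $c$ by $\frac12(c-c^*)$. By (3), a gauge moves $J_m$ into $\mathcal U^2$. The product of these gauges converges $t$-adically, so we may assume that $J\in\mathcal U^2[[t]]$.

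Evaluation at one point of each orbit in $Y$ identifies $\mathcal U^n$ with a finite product of algebras $(U(\mathfrak g_{\mathbb C})^{\otimes n})^H$, where $H$ is the stabilizer of the point. We treat each factor separately.

(ii) *The leading term is abelian.* Let $L\subseteq G$ be a closed subgroup. Let $J$ be an $L$-invariant twist over $U(\mathfrak g_{\mathbb C})$ with $J\equiv1$ modulo $t^p$. Then $J_p$ is a skew-adjoint cocycle. After an $L$-invariant gauge, $J_p=i\rho$ with $\rho\in(\Lambda^2\mathfrak g)^L$.

In order $2p$, equation (2) says that
$$\rho_{12}(\rho_{13}+\rho_{23})-\rho_{23}(\rho_{12}+\rho_{13})\tag{4}$$
is a coboundary. The alternating sum over the permutations of the legs annihilates coboundaries. It sends (4) to
$$4\big([\rho_{12},\rho_{13}]+[\rho_{12},\rho_{23}]+[\rho_{13},\rho_{23}]\big),$$
which is a fixed nonzero multiple of the Schouten bracket $[\rho,\rho]$. Thus $[\rho,\rho]=0$.

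By [Dr83], the support $\mathfrak a$ of $\rho$ is then a subalgebra, and $\rho^{-1}$ is a nondegenerate $2$-cocycle on it. Since $G$ is compact, $\mathfrak a$ is the sum of its center and a semisimple algebra $\mathfrak a'$. These summands are orthogonal for every $2$-cocycle. On $\mathfrak a'$, every $2$-cocycle has the form $\langle\zeta,[\cdot,\cdot]\rangle$ and is degenerate unless $\mathfrak a'=0$. Hence $\rho$ is abelian.

(iii) *The twist can be made invariant under $S=S(\rho)$.* The group $L$ normalizes $S$. Write $J=J'+J''$, where $J'$ is the $S$-average. Suppose that $J''\equiv0$ modulo $t^m$ for some $m>p$; initially this holds for $m=p+1$.

Consider the components of (2) of nonzero $S$-weight. Terms involving only $J'$ do not contribute. Terms quadratic in $J''$ have order at least $2m>m+p$. In order $m$ we get $\partial J''_m=0$. By (3) we may assume that $J''_m=is$, where $s\in(\Lambda^2\mathfrak g)^L$ has $S$-average zero. In order $m+p$, the only products are those of $i\rho$ with $is$. Polarizing the computation in (ii), we obtain $[\rho,s]=0$.

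Decompose $s=\sum_{\lambda\ne0}s_\lambda$ into $S$-weights. Up to a fixed nonzero factor,
$$[\rho,s_\lambda]=\iota_\lambda\rho\wedge s_\lambda .$$
Here $\iota_\lambda\rho\neq0$, because $\exp\mathfrak a$ is dense in $S$ and $\rho$ is nondegenerate on $\mathfrak a$. Therefore $s_\lambda=\iota_\lambda\rho\wedge\zeta_\lambda$ with $\zeta_\lambda\in\mathfrak g_{\mathbb C}$ of weight $\lambda$. After rescaling $\zeta_\lambda$, this reads $s_\lambda=\operatorname{ad}(\zeta_\lambda)\rho$. Summing, taking the real part and averaging over $L$, we find $\zeta\in\mathfrak g^L$ with $s=\operatorname{ad}(\zeta)\rho$.

The gauge $v=\exp(t^{m-p}\zeta)$ satisfies $\Delta_1v=v\otimes v$, so it acts by conjugation. Hence
$$J^v\equiv J-it^ms\pmod{t^{m+1}}.$$
Thus $J''$ now vanishes modulo $t^{m+1}$. Letting $m\to\infty$, the gauges converge. We obtain an $LS$-invariant twist which is congruent to $1+it^p\rho$ modulo $t^{p+1}$.

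(iv) *Iteration.* Let $S$ be a torus and let $F=e^{ir(t)}$ with $r\in t\,\Lambda^2\mathfrak s[t]$. Then $F$ is a twist. If $J$ is an $S$-invariant twist, then $J\otimes1$ commutes with $\Delta_1F$ and $1\otimes J$ commutes with $\Delta_2F$. So $FJ$ is a twist. Also $(FJ)^v=FJ^v$ for $S$-invariant $v$.

Suppose that the given $H$-invariant twist has been brought into the form $e^{ir(t)}\tilde J$, where

- $S$ is a torus normalized by $H$,
- $r\in t\,(\Lambda^2\mathfrak s)^H[t]$, and
- $\tilde J$ is an $HS$-invariant twist congruent to $1$ modulo $t^p$.

This holds for $p=1$ with $S$ trivial. Apply (ii) and (iii) to $\tilde J$ with $L=HS$. The connected group $S$ normalizes the torus $S(\rho)$ and therefore centralizes it. So we may replace
$$(S,\ r,\ \tilde J,\ p)\quad\text{by}\quad\big(S\cdot S(\rho),\ \ r+t^p\rho,\ \ e^{-it^p\rho}\tilde J,\ \ p+1\big).$$
We stop at $p=\ell$. ∎

**Corollary 4.5.** *Let $\Psi_t$ be a real analytic arc in $\mathcal M$ with $\Psi_0=\Phi_0$. For each $\ell$ there are polynomial maps $\eta:\mathbb R\to\mathfrak k$ and $r:\mathbb R\to\mathfrak c$, vanishing at $0$, such that $\Psi_t=e^{\eta(t)}.\Phi_{r(t)}+O(t^\ell)$.*

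**Proof.** (i) Taylor expansion gives a tensor $*$-functor $\Psi:\mathcal T\to\mathcal E[[t]]$. For each irreducible $W$ choose a projection $e_W\in\mathcal T(n_W,n_W)$ onto a copy of $W$, and put
$$v_W=\Psi(e_W)e_W\big(e_W\Psi(e_W)e_W\big)^{-1/2}.$$
Then $v_W^*v_W=e_W$. Also $v_Wv_W^*=\Psi(e_W)$, since the difference is an idempotent divisible by $t$.

Decompose $V^n$ by partial isometries $T_{W,j}\in\mathcal T(n_W,n)$ with initial projections $e_W$. Then
$$U_n=\sum_{W,j}\Psi(T_{W,j})\,v_W\,T_{W,j}^*$$
is unitary and congruent to $1$ modulo $t$. It satisfies $U_nT=\Psi(T)v_W$ whenever $T=Te_W$. Hence $\Psi(T)=U_nTU_m^*$ for all $T\in\mathcal T(m,n)$.

(ii) Since $\Psi$ is a tensor functor, $J_{m,n}=(U_m\boxtimes U_n)^*U_{m+n}$ is natural. It satisfies (2), because both sides equal $(U_a\boxtimes U_b\boxtimes U_c)^*U_{a+b+c}$. Replacing $U_n$ by $U_nv_n$ for a gauge $v$ leaves $\Psi$ unchanged and replaces $J$ by $J^v$.

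By Proposition 4.4 we may assume that $J\equiv e^{ir(t)}$ modulo $t^\ell$. Induction on $n$ gives $U_n\equiv U_1^{\boxtimes n}F_n(r(t))$. Take for $\eta$ a truncation of $\log U_1$. ∎

## 5 Reconstruction of NCP Bundles

In this section we pass from arcs to neighbourhoods and prove the two main theorems. Choose a complement $\mathfrak q$ of $\mathfrak k_0$ in $\mathfrak k$, and consider the real analytic map
$$\Theta:\mathfrak q\times\mathfrak p\to\mathcal W,\qquad(\eta,r)\mapsto\big((e^\eta.\Phi_r)(T_j)\big)_j .$$

**Theorem 5.1 (Local structure of $\mathcal M$).** *There is an open neighbourhood $O$ of $0$ on which $\Theta$ is an analytic embedding and for which $\mathcal S=\Theta(O\cap(\mathfrak q\times\mathfrak c))$ is a neighbourhood of $\Phi_0$ in $\mathcal M$.*

**Proof.** (i) Let $(\eta,r)\in\ker d\Theta(0)$. The component belonging to the flip says that
$$\eta\boxtimes1+1\boxtimes\eta+ir_{12}$$
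commutes with $\sigma$. Project the entries onto $Z$ along $R^\circ$. By Lemma 4.1 the first two terms become $\eta_Z\otimes1+1\otimes\eta_Z$, which commutes with $\sigma$. Since $\sigma r_{12}\sigma=-r_{12}$, we get $r=0$. Then $\eta\in\mathfrak k_0$, so $\eta=0$.

Thus $\Theta$ is an immersion at $0$. There are analytic coordinates $(\eta,r,\nu)\in O\times O'$ near $\Phi_0$ in which $\Theta(\eta,r)=(\eta,r,0)$. In this chart $\mathcal S$ is the zero set of an analytic function $f$, namely $|\nu|^2$ plus the sum of the squares of finitely many quadrics defining $\mathfrak c$. By Proposition 3.3 we have $\mathcal S\subseteq\mathcal M$.

(ii) If $k\in K$ is close to $1$ and $r\in\mathfrak c$ is small, then $k.\Phi_r\in\mathcal S$. Indeed, write $k=e^\eta\kappa$ with $\eta\in\mathfrak q$ small and $\kappa\in K_0$, and use Proposition 3.3 (c).

(iii) Suppose that $\mathcal S$ is not a neighbourhood of $\Phi_0$. Then $\Phi_0$ lies in the closure of the semianalytic set $\{\Phi\in\mathcal M:f(\Phi)\ne0\}$. The curve selection lemma [Ło65] provides an analytic arc $\Psi_t$ with $\Psi_0=\Phi_0$ which lies in this set for small $t>0$. By Corollary 4.5 and (ii), $f(\Psi_t)=O(t^\ell)$ for every $\ell$. So this analytic function vanishes identically, a contradiction. ∎

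**Proof of Theorem A.** The implication (b) ⇒ (a) follows from Lemma 2.4, applied to a constant frame. The final assertion is Lemma 2.6.

(a) ⇒ (b): Let $u$ be as in Definition 2.5, and put $B=D^G$ and $w=u_{x_0}$. Each $u_x$ is a frame of $A_x$ with $\gamma_{u_x}=\gamma_w$. The entries of $u^{(n)}Tu^{(m)*}$ lie in $C(U,B)$. Hence $x\mapsto\Phi^{u_x}$ is a continuous map $U\to\mathcal M$ with value $\Phi_0$ at $x_0$.

After shrinking $U$, Theorem 5.1 gives continuous maps $\eta:U\to\mathfrak q$ and $r:U\to\mathfrak c$, vanishing at $x_0$, with
$$\Phi^{u_x}=e^{\eta(x)}.\Phi_{r(x)}.$$
By Proposition 3.3 (b), the frame $u'=(we^{-\eta}w^*)u$ of $A_U$ has the functor $\Phi_{r(x)}$ at each $x$. Therefore
$$u'^{(n)}\xi=w^{(n)}F_n(r)\xi\qquad\text{for all }\xi\in(V^n)^G.$$
By Lemma 2.4, the constant frame $w$ of $C(U,D)_r$ has the same products and the same map $\gamma$. Lemma 2.2 yields the required isomorphism. ∎

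**Remark 5.2 (Smoothness).** The pair $(\eta,r)$ is an analytic function of the finitely many matrices $u^{(n)}T_ju^{(m)*}$. If $X$ is a manifold and these matrices depend smoothly on $x$, then so do $r$ and the change of frame.

**Proof of Theorem B.** We take $D=C(G)$ and $w=\pi$. Evaluation at $1\in G$ identifies $\mathcal E(m,n)$ with $\operatorname{Hom}(V^m,V^n)$ and $\mathfrak c$ with the cone of abelian bivectors. Then
$$K=\mathrm U(V),\qquad K_0=\pi(G),\qquad \pi(g).\Phi_\rho=\Phi_{\operatorname{Ad}(g)\rho}.$$
For a unitary frame $u$ of a fibre, $\|\Phi^u(\sigma)-\sigma\|=\|u_1u_2-u_2u_1\|$. Two such frames differ by an element of $K$, so $\delta(A)$ is well defined.

(i) There is $\varepsilon_0\in(0,\pi/2)$ with the following property. If $\rho,\rho'$ lie in the closed ball $\mathfrak c_0\subseteq\mathfrak c$ of radius $\varepsilon_0$ and $k.\Phi_\rho=\Phi_{\rho'}$, then $k=\pi(g)$ and $\rho'=\operatorname{Ad}(g)\rho$ for some $g\in G$.

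Otherwise there are counterexamples with $\rho_j,\rho'_j\to0$ and $k_j$ converging, necessarily to an element of $K_0$. Write $k_j=e^{\eta_j}\pi(g_j)$ with $\eta_j\to0$ in $\mathfrak q$. Then $\Theta(\eta_j,\operatorname{Ad}(g_j)\rho_j)=\Theta(0,\rho'_j)$, which contradicts the injectivity of $\Theta$ on $O$.

Consequently the compact space $K\times_G\mathfrak c_0$ maps homeomorphically onto a set $\mathcal N\subseteq\mathcal M$. By Theorem 5.1, $\mathcal N$ is a neighbourhood of $K.\Phi_0$.

(ii) Any two symmetric unitary fibre functors on $\operatorname{Rep}G$ are unitarily monoidally isomorphic [Mü07]. So $\Phi(\sigma)=\sigma$ implies $\Phi\in K.\Phi_0$. Since $\mathcal M$ is compact, there is $\varepsilon\in(0,\varepsilon_0]$ such that $\|\Phi(\sigma)-\sigma\|<2\sin\varepsilon$ implies $\Phi\in\mathcal N$.

(iii) Let $(P,r)$ be a pair with $\|r\|\le\varepsilon_0$. By Lemma 2.4, $C(P)_r$ is an NCP bundle. An equivariant map $\phi:P_U\to G$ gives a local frame $\pi\circ\phi$. Its functor at $x$ is $\Phi_{\rho(x)}$, where $\rho(x)=\operatorname{Ad}(\phi(p))r(p)$ for $p$ over $x$. Moreover,
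$$\delta(C(P)_r)=\|e^{ir_{12}}-e^{-ir_{12}}\|=2\sin\|r\|.$$

(iv) *Surjectivity.* Let $\delta(A)<2\sin\varepsilon$. We use (i), (ii) and local sections of $K\to K/K_0$. They give finitely many closed sets $U_j$ whose interiors cover $X$, unitary frames $u^j$ over $U_j$, and continuous maps $\rho_j:U_j\to\mathfrak c_0$ such that $u^j_x$ has the functor $\Phi_{\rho_j(x)}$.

On overlaps, (i) shows that
$$u^j=\pi(g_{jl})u^l\qquad\text{and}\qquad\rho_j=\operatorname{Ad}(g_{jl})\rho_l$$
for a continuous $G$-valued cocycle $(g_{jl})$. Let $P$ be the corresponding principal bundle, with equivariant maps $\phi_j:P_{U_j}\to G$ satisfying $\phi_j=g_{jl}\phi_l$. Then $r=\operatorname{Ad}(\phi_j)^{-1}\rho_j$ is globally defined.

Lemma 2.2 gives isomorphisms $A_{U_j}\to(C(P)_r)_{U_j}$ with $u^j\mapsto\pi\circ\phi_j$. By their uniqueness they agree on overlaps, so $A\cong C(P)_r$. By (iii), $\|r\|<\varepsilon$.

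(v) *Injectivity.* Use a common cover for $(P,r)$ and $(P',r')$. An isomorphism $C(P)_r\to C(P')_{r'}$ maps $\pi\circ\phi_j$ to $k_j\,(\pi\circ\phi'_j)$, where $k_j:U_j\to K$ is continuous and $\Phi_{\rho_j}=k_j.\Phi_{\rho'_j}$. By (i), $k_j=\pi(h_j)$ and $\rho_j=\operatorname{Ad}(h_j)\rho'_j$. Also $h_jg'_{jl}=g_{jl}h_l$. So the $h_j$ define an isomorphism of pairs. ∎

If $A$ is commutative, then $\delta(A)=0$ and hence $r=0$. Its spectrum is therefore a principal $G$-bundle. For a smooth action on a manifold, the Quotient Theorem makes this a smooth bundle, as in [Wa11].

## 6 Consequences, Examples and Outlook

We first determine the groups for which no deformation occurs. Call $A$ *admissible* if the hypotheses of Theorem A and its statement (a) hold at every point. Every NCP bundle with $A^G=C(X)$ is admissible.

**Corollary 6.1 (Local triviality).**

(a) *An admissible system is an NCP bundle if and only if all its fibres are trivial NCP bundles.*

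(b) *All admissible NCP $G$-bundles are locally of the form $C(U,D)$ if and only if $\operatorname{rank}G\le1$.*

(c) *If $\mathfrak g$ is semisimple, an admissible system is of the form $C(U,D)$ near each fibre $D$ with trivial center.*

**Proof.** Part (a) follows from Theorem A and Lemma 2.4.

If the rank is at most one, every abelian bivector vanishes. If the rank is at least two, choose an abelian $\rho\neq0$. The algebras $C(G)_{x\rho}$, $x\in[0,1]$, form an NCP bundle whose fibre is commutative for $x=0$ and noncommutative for small $x>0$. This proves (b).

In (c) we have $\mathfrak p(D)=(\Lambda^2\mathfrak g)^G=0$. ∎

Thus, for groups such as $\mathrm{SU}(2)$, $\mathrm{SO}(3)$ and $\mathrm O(2)$, the admissible bundles over a connected space $X$ with fibre $D$ are classified by the Čech cohomology $\check H^1(X,\operatorname{Aut}_G(D))$. This is a converse to the construction of NCP bundles from cocycles in [Wa11], Section 9.2.

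**Example 6.2 (The assumption on the center is needed).** Let $\tau_1,\tau_2$ be the rotations of $C(\mathbb T)$ by angles $\theta_1,\theta_2$, where $\theta_1,\theta_2,2\pi$ are rationally independent.

There is a real function $f\in C(\mathbb T)$ which is not of the form
$$c+(\tau_1-1)h_1+(\tau_2-1)h_2\tag{5}$$
with a constant $c$ and continuous $h_1,h_2$. Otherwise the open mapping theorem, applied to the functions $z^n$, would bound $|e^{in\theta_1}-1|+|e^{in\theta_2}-1|$ from below for $n\ne0$, which is impossible.

Let $A$ be the twisted crossed product of $C([0,1]\times\mathbb T)$ by unitaries $U_j$ implementing $\tau_j$, with $U_1U_2=e^{ixf}U_2U_1$. With the dual action it is a linearly trivial NCP $\mathbb T^2$-bundle over $[0,1]$. The fibre $D=A_0$ is simple. So in every $D_r$ the two unitaries commute up to a scalar.

If $A_x\cong D_r$, then $e^{ixf}$ is a constant multiple of $(\tau_1a_1/a_1)(\tau_2a_2/a_2)$ for unitaries $a_j\in C(\mathbb T)$. Writing $a_j=z^{n_j}e^{ih_j}$, we see that $xf$ has the form (5). This forces $x=0$, so statement (b) of Theorem A fails.

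**Example 6.3 (A bound on $\delta$ is needed).** The $C^*$-algebra of the discrete Heisenberg group is an NCP $\mathbb T^2$-bundle over $\mathbb T$. The commutator of its generators is the identity function of $\mathbb T$. In $C(P)_r$ the corresponding commutator has a continuous logarithm. So this bundle is not globally of the form $C(P)_r$, although Theorem A applies at every point.

**Open Problem 6.4.** Our $\varepsilon$ comes from a compactness argument and is not explicit. What is its optimal value? For $G=\mathrm U(n)\subseteq\mathrm O(2n)$, can it be chosen independently of $n$?
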